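# Moving breathers are not trapped near the resonance with an impurity mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Morse Klein–Gordon chain suggest that an impurity can trap a moving breather only if its parameter $\alpha$ exceeds the value $\alpha_{res}$ at which a stationary breather of the same frequency appears on it. We prove, for slow breathers of small amplitude, that trapping does not begin there. In a window on both sides of $\alpha_{res}$, whose relative width does not shrink with the speed, the breather is reflected before it reaches the impurity. Above $\alpha_{res}$ it leaves faster than it came, and the impurity keeps a small energy that exceeds that of the impurity breather by at least ten per cent. The proof reduces the chain to two degrees of freedom and constructs a Lyapunov function that excludes a second bounce at every incoming speed, including zero.

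## 1. Introduction

Whether a defect can stop a travelling localized oscillation is a basic question about energy transport in nonlinear lattices. Cuevas, Palmero, Archilla and Romero [1,2] studied it numerically in a Morse chain with one modified well. They found barrier, excitation, trapping and well regimes, and conjectured that trapping requires an impurity breather, that is, $\alpha>\alpha_{res}$. Their data show more than this. Trapping starts only at some $\alpha_2>\alpha_{res}$, and in the excitation regime below $\alpha_2$ the impurity ends up with more energy than the impurity breather has [2].

The small-amplitude problem leads to the nonlinear Schrödinger equation with a point defect. Formal collective-coordinate models were introduced by Forinash, Peyrard and Malomed [3] and developed in [4,5]. The simulations of Goodman, Holmes and Weinstein [4] suggested the rough rule that sufficiently slow solitons are trapped when a resonant defect mode exists. The rigorous collision results we know of concern weak defects [6], fast solitons [7], or repulsive defects [8]. For the chain, stationary breathers near a defect were analysed in [9].

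Here we treat slow breathers and an attractive impurity of resonant strength, in the chain itself. We prove the conjectured necessary condition near $\alpha_{res}$, in a stronger form with a gap, together with the observed energy inequality. In particular, the rule of [4] fails close to the threshold.

## 2. The Model

The Hamiltonian is

$$H=\sum_{n\in\mathbb Z}\Big(\tfrac12\dot u_n^2+\tfrac12\omega_n^2(e^{-u_n}-1)^2+\tfrac C2(u_n-u_{n-1})^2\Big),\qquad \omega_n^2=1+\alpha\delta_{n,0}.\tag{1}$$

We assume $0<C<3/4$, so that the second harmonic of a small breather lies above the phonon band. The simulations of [2] use $C=0.13$.

For $\alpha<0$ the impurity mode has $\omega_L^2=1+2C-\sqrt{\alpha^2+4C^2}$. A breather with $\omega_b^2=1-\varepsilon^2$ resonates with it at $\alpha_{res}=-\varepsilon\sqrt{4C+\varepsilon^2}$. We write

$$\alpha=q\,\alpha_{res},\qquad q=1-\beta,$$

so that $\beta>0$ means $\alpha>\alpha_{res}$.

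Put $x_n=\varepsilon n/\sqrt C$ and $\tau=\varepsilon^2t$. The ansatz $u_n+i\dot u_n\approx\sqrt2\,\varepsilon e^{-it}\psi(x_n,\tau)$ gives

$$i\psi_\tau=H_q\psi-|\psi|^2\psi,\qquad H_q=-\tfrac12\partial_x^2-q\delta(x).\tag{2}$$

To leading order the energy is $\varepsilon\sqrt C\,N$, where $N=\int|\psi|^2$. A moving breather and the impurity mode have envelopes

$$S=\eta\,\mathrm{sech}(\eta(x-a))\,e^{iv(x-a)},\qquad \varphi=\sqrt q\,e^{-q|x|}.$$

The frequency $\omega_b$ corresponds to $\eta=1$ and $N=2$. Equation (2) also has the standing waves

$$e^{i\lambda^2\tau/2}\,\lambda\,\mathrm{sech}\big(\lambda|x|+\mathrm{artanh}(q/\lambda)\big),\qquad \lambda>q,\quad N=2(\lambda-q).\tag{3}$$

The impurity breather of frequency $\omega_b$ is the case $\lambda=1$. It exists for $\beta>0$, and its energy is $\beta$ times that of the free breather.

Let $z$ be the amplitude of the impurity mode, and set $r=|z|$, $m=r^2$ and $\zeta=2e^{-a}$. We shall show that the collision obeys

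$$\dot z=-i(\beta-m)z+i\zeta,\qquad \dot a=v,\qquad \dot v=-\zeta\,\mathrm{Re}\,z,\tag{4}$$

where dots on these variables denote $d/d\tau$. This system conserves

$$h=v^2+\beta m-\tfrac12m^2-2\zeta\,\mathrm{Re}\,z,\tag{5}$$

which is the leading part, near the threshold, of the formal Hamiltonian of [4].

**Initial data.** Let $v_{in}\ge0$ be the speed of the breather at infinity, and let $R=|\beta|+v_{in}>0$. Fix $\kappa\in(0,1]$. A smaller $\kappa$ means a more distant launching point.

- For $\beta<0$, take $z_0=0$, $v_0=-v_{in}$ and $\zeta_0=\kappa R^{3/2}$.
- For $\beta\ge0$, take $m_0=\kappa^2R$, $v_0=-(v_{in}^2+\beta m_0+m_0^2/2)^{1/2}$, $\zeta_0=|\beta+iv_0|\sqrt{m_0}$ and $z_0=\zeta_0/(\beta+iv_0)$.

In the second case $z_0$ is the forced linear response of the mode to the tail of the breather. In both cases $h=v_{in}^2$.

The initial envelope is $\psi_0=\chi S_0+\psi_{imp}$. Here $S_0$ has parameters $\eta_0=1-m_0/2$, $a_0$, $v_0$, and $\chi$ is smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. The term $\psi_{imp}$ is the profile (3) with $N=m_0$ and the phase of $z_0$; it is zero if $z_0=0$. The chain starts from

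$$u_n+i\dot u_n=\sqrt2\,\varepsilon\,\psi_0(x_n).\tag{6}$$

## 3. Regimes near the resonance

Let $E$ be the total energy, and let $E_{imp}$ be the energy of the sites with $|x_n|\le\frac12\log(1/R)$.

**Theorem.** *There are $R_0,K,c>0$, depending only on $\kappa$, with the following property. Let $0<R\le R_0$, let $\varepsilon<\varepsilon_0(C,\kappa,\beta,v_{in})$, and put $t_R=c\,\varepsilon^{-2}R^{-1}\log(1/R)$. For the solution of (1), (6) there are functions $\gamma,\eta,a,v,z$ of time such that*

$$\big\|u_n+i\dot u_n-\sqrt2\,\varepsilon e^{i(\gamma-t)}(S+z\varphi)(x_n)\big\|_{\ell^2}\le KR^{11/10}\sqrt E\qquad(0\le t\le t_R),$$

*and the following hold.*

- ***No trapping.** Throughout this interval, $a\ge\frac32\log(1/R)-K$, $|\eta-1|\le KR$ and $E_{imp}\le KRE$.*

- ***Reflection.** At time $t_R$ the breather is receding, with $v\ge R/K$ and $a\ge a_0+K^{-1}\log(1/R)$. Moreover, $v=v_{out}+o(R)$ and $E_{imp}/E=\frac12m_{out}+o(R)$, where $v_{out}$ and $m_{out}$ are the limits of $v$ and $m$ in (4). They satisfy*
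$$v_{out}^2=v_{in}^2+\tfrac12m_{out}(m_{out}-2\beta)\ \ge\ v_{in}^2.\tag{7}$$

- ***Excitation.** If $\beta\ge0$, then at time $t_R$ we have $v>v_{in}$ and $E_{imp}>1.1\,\beta E$.*

*All estimates are uniform in the ratio $\beta/v_{in}$, and $v_{in}=0$ is allowed.*

The main case is $\beta>0$ with $v_{in}$ small compared with $\beta$. The breather is then attracted from afar, and any deposit $0<m<2\beta$ would leave it bound as $v_{in}\to0$. After scaling, this case contains no small parameter, so it needs a nonperturbative argument.

## 4. The collision in the reduced system

System (4) is invariant under

$$(z,\zeta,v,\beta,\tau)\mapsto(\sigma^{1/2}z,\ \sigma^{3/2}\zeta,\ \sigma v,\ \sigma\beta,\ \tau/\sigma),\qquad\sigma>0.$$

**Proposition 1.** *For the data of Section 2, the solution of (4) is global and $v$ changes sign at most once. Also $v\to v_{out}>0$ and $m\to m_{out}$, and (7) holds. If $\beta\ge0$, then $m_{out}>2.21\,\beta$.*

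*For some $K=K(\kappa)$ we have $|v|+m+\zeta^{2/3}\le KR$ at all times. For $R\tau\ge K$ we have $v\ge R/K$ and $\zeta\le KR^{3/2}e^{-R\tau/K}$. If $\beta\ge0$, then $m_{out}\ge R/K$.*

*Proof.* From (4) and (5),

$$|\dot r|\le\zeta,\quad|\dot v|\le\zeta r,\quad\dot\zeta=-v\zeta,\quad 2\dot v=P-v^2,\quad P=h-\beta m+\tfrac12m^2.\tag{8}$$

Where $r>0$, define $G=\dot r+vr$ and $D=\beta r+\dot v/r$. Differentiation gives

$$\dot G=\frac{\dot v}{m}D,\qquad \dot D=m\dot r-\frac{\dot v}{m}G.\tag{9}$$

For $\beta\ge0$ the initial data have $G=D=0$.

In Steps 1–4 we take $\beta>0$ and scale to $\beta=1$. Put $X=v^2-h$ and $A(r)=\frac12r^4-r^2$. Then

$$2\dot v=A-X,\qquad \dot G=f\dot v,\qquad f=\frac Dm=\frac1r+\frac{\dot v}{r^3}=\frac1{2r}+\frac r4-\frac X{2r^3}.$$

**Step 1: an almost monotone quantity.** With $X_+=\max(X,0)$, define

$$p(X)=\big(1+\sqrt{1+2X_+}\big)^{-1/2},\qquad \Phi(v)=\int_0^vp(y^2-h)\,dy,\qquad Q=G-\Phi(v).$$

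Thus $\dot Q=\dot v(f-p)$. The function $p$ is nonincreasing, and

$$\frac1{\sqrt2}\ge p\ge(2+X_+)^{-1/2}\ge\frac{1-X_+/4}{\sqrt2}.$$

Write $d=\sqrt2-r$. We claim:

- **(a)** If $r\ge\sqrt2$, then $\dot Q\ge0$.
- **(b)** If $r<\sqrt2$ and $X\ge rd/3$, then $\dot Q\ge Xd(3X-rd)/(8r^2)\ge0$. This covers all $X\ge1/6$, since $rd\le1/2$.
- **(c)** If $r<\sqrt2$ and $X<rd/3$, then $\dot Q\ge-rd^2/5$.

For (a) with $X\le0$, note that $\dot v\ge0$ and $f\ge\frac1{2r}+\frac r4\ge\frac1{\sqrt2}$. For (a) with $X>0$, let $s=1/p>\sqrt2$, so that $A(s)=X$. Then $\dot v=k(r-s)$ with

$$k=\tfrac14(r+s)(r^2+s^2-2)\ge\tfrac14(r+s)r^2.$$

Since $s(r+s)\ge4$, we obtain $\dot Q=k(r-s)^2(ks-r^2)/(r^3s)\ge0$.

For (b), we have $-\dot v\ge X/2$. The lower bound on $p$ and the inequality $1-\varrho^3\ge3\varrho(1-\varrho)$, with $\varrho=r/\sqrt2$, give

$$2r^3(p-f)\ge X(1-\varrho^3)-\tfrac12r^2d^2\ge\tfrac12rd(3X-rd).$$

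For (c), minimize $\dot Q=\dot v^2/r^3+\dot v(1-rp)/r$ over $\dot v$ to get $\dot Q\ge-\frac r4(1-rp)^2$. Here

$$0\le1-rp\le\frac d{\sqrt2}\Big(1+\frac{r^2}{12}\Big)\le\frac76\,\frac d{\sqrt2},$$

and $49/288<1/5$.

**Step 2: the approach.** Let $[0,\tau_1)$ be the maximal interval on which $v<0$ and $\dot r>0$. There (9) gives $\sqrt{G^2+D^2}\le(r^3-r_0^3)/3$. Hence $D<r^3/3$, that is,

$$f<\frac r3,\qquad X>m-\frac{m^2}6,\qquad \dot v<m\Big(\frac m3-1\Big).\tag{10}$$

On this interval $\dot Q\ge0$. Indeed, if neither (a) nor (b) applies, then $\dot v<0$ and $f<\frac12<p$.

Since $Q(0)>0$, we get $G>v/\sqrt2$, so $\dot r>|v|(r-1/\sqrt2)$. While $m\le3$, we also have

$$\frac d{d\tau}\Big(G-\frac{rv}3\Big)=\Big(f-\frac r3\Big)\dot v-\frac{v\dot r}3\ge0,$$

so $\dot r\ge\frac23|v|r$. In both ranges $\dot r\ge|v|r/2$, and therefore $m/\zeta$ is nondecreasing.

By (8), $d(v^2/\zeta)/d\zeta=-P/\zeta^2$. If $\zeta$ were unbounded, $P$ would grow at least like $\zeta^2$ and $v^2$ would become negative. So $\zeta$ is bounded. Then $v$ is bounded because $P\ge-1/2$, and $r$ is bounded by (5).

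If $\tau_1$ were infinite, $v$ would be integrable and would tend to $0$. By (10), $m$ would have to exceed $3$. But then $2\dot v\ge\frac32-v^2$, which is a contradiction. Thus $\tau_1<\infty$. Since $\dot r\ge|v|r/2$, we have $v(\tau_1)=0$, and (10) gives $m(\tau_1)\ge6$.

**Step 3: a lower bound at the turning point.** We show that

$$G(\tau_1)>g:=\sqrt{\tfrac49+\tfrac23h}.\tag{11}$$

The curve $X=m-m^2/6$ has the two branches $r_\pm^2=3\pm\sqrt{9-6X}$. Let $y_1=\sqrt{h+3/2}$.

Suppose first that $v_0>-y_1$. Then $m_0<1$, because $X(0)=m_0+m_0^2/2$. By (10), $v$ decreases until it reaches $-y_1$, and meanwhile $dG/dv<r_-/3$.

Let $\tau'$ be the last time before $\tau_1$ at which $v=-y_1$. Since $Q$ is nondecreasing,

$$G(\tau')>-\frac13\int_{\sqrt h}^{y_1}r_-(y^2-h)\,dy.$$

This also holds if $v_0\le-y_1$, since then the monotonicity of $Q$ gives $G(\tau')\ge0$.

At $\tau'$ we have $\dot v\ge0$, so $m>3$. Afterwards $r\ge r_+(X)$ and $\dot v>0$. At fixed $X$, the function $f$ equals $r_+/3$ at $r=r_+$. It increases beyond that point, since $4r^4\partial_rf=m^2-2m+6X\ge4m$ there. Hence $dG/dv\ge r_+/3$ on $(\tau',\tau_1)$.

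Adding the two contributions,

$$3G(\tau_1)>\int_0^{y_1}r_+\,dy-\int_{\sqrt h}^{y_1}r_-\,dy.$$

The right side is the area of the region $\{r,y\ge0:\ y^2\le h+r^2-r^4/6\}$. By Minkowski's inequality, this area is at least

$$\int_0^{\sqrt6}\sqrt{h+r^2-r^4/6}\;dr\ge\sqrt{6h+4},$$

because $\int_0^{\sqrt6}\sqrt{r^2-r^4/6}\,dr=2$. This proves (11).

**Step 4: no second bounce.** Define

$$\widetilde Q=Q-\int_{\min(r,\sqrt2)}^{\sqrt2}y(\sqrt2-y)^2\,dy.$$

We claim that $\widetilde Q$ is nondecreasing whenever $v\ge0$ and $\widetilde Q\ge g$. For $r\ge\sqrt2$ this is (a). For $r<\sqrt2$,

$$\dot{\widetilde Q}=\dot Q+rd^2\dot r,\qquad \dot r\ge g+\Phi(v)-rv,\qquad g^2=\tfrac23v^2+\tfrac49-\tfrac23X.$$

We use $\Phi(v)\ge p(X)v$ and distinguish three cases.

- **$X\le1/6$.** Here $p\ge2/3$, $r-2/3<3/4$, and $g^2\ge\frac23v^2+\frac13\ge(\frac34v+\frac15)^2$. So $\dot r\ge1/5$, and (b) or (c) gives the claim.

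- **$1/6\le X\le2/3$.** Here $p\ge3/5$ and $g\ge\sqrt{2/3}\,v$. Since $\sqrt{2/3}+3/5>\sqrt2$, we get $\dot r\ge0$, and (b) gives the claim.

- **$X\ge2/3$.** Let $v_1=\sqrt{h+2/3}$. The preceding case gives $g+\Phi(v_1)\ge\sqrt2\,v_1$, so $\dot r\ge-\sqrt2(v-v_1)\ge-(X-\frac23)$. By (b), it suffices that $X(3X-\frac12)\ge8r^3d\,(X-\frac23)$. This holds because $r^3d<\frac12$ and $3X^2-\frac92X+\frac83>0$.

Next we show that, while $\widetilde Q\ge g$, the quantity $v-\frac12\max(d,0)$ cannot fall to zero. If $r>\sqrt2$ and $v=0$, then $\dot v>0$. If $r\le\sqrt2$ and $v=d/2$, then $X\le1/2$ and $p>0.64$, so

$$\dot r\ge\tfrac23-\tfrac12(r-0.64)\,d\ge\tfrac23-\tfrac18(\sqrt2-0.64)^2>0.59.$$

At the same point, $(1-r^2)^2\ge(1-r)^2$ and $d^2\le2(1-r)^2+2(\sqrt2-1)^2$ give

$$2\dot v\ge A-\tfrac14d^2\ge-(2-\sqrt2)>-0.59.$$

Thus $v-d/2$ is strictly increasing there.

At $\tau_1$ we have $\widetilde Q>g$ and $\dot v>0$. The two facts above show that, for all later times,

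$$v>0,\qquad G\ge g+\Phi(v)\ge\tfrac23.\tag{12}$$

In particular $r$ does not vanish.

The solution is bounded. Indeed, $\zeta$ decreases, $r+\zeta$ is nonincreasing when $v\ge1$, and (5) bounds $r$ when $v\le1$. Then (5) bounds $v$.

If $\zeta$ did not tend to zero, $v$ would be integrable and would tend to zero. Then (12) would give $\dot r\ge\frac23-o(1)$, contradicting boundedness. So $\zeta\to0$ and $\dot r\to0$, and (12) keeps $v$ away from zero. Hence $\zeta$ decays exponentially, and $r$ and $v$ converge.

In the limit, $X=A(r)$ and $rv\ge g+p(X)v$. If $X\ge2/3$, then $m\ge1+\sqrt{7/3}$. Otherwise $r\ge\sqrt{2/3}+p(X)$. This forces $r>\sqrt2$, so $p=1/r$ and $r-1/r\ge\sqrt{2/3}$. In either case $m_{out}>2.21$.

**Step 5: $\beta\le0$, and uniformity.** Suppose $z_0=0$ and $\beta\le0$. Then $2\dot v\ge h-v^2$, strictly for small $\tau>0$. So $v\ge-\sqrt h$, the solution is global by (8), and $v$ becomes positive.

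Suppose instead that $\beta=0$ and $G(0)=0$. Then $\dot G=\dot v^2/r^3\ge0$, so $r/\zeta$ is nondecreasing. The boundedness argument of Step 2 applies. While $v<0$ we have $P\ge m_0^2/2$, so again $v$ becomes positive.

In both cases $\rho=\zeta^{-1/2}$ satisfies $\ddot\rho=P\rho/4\ge0$. Therefore $v$ changes sign at most once, $\zeta=O(\tau^{-2})$, and $r$ and $v$ converge. If $v_{out}=0$, then $m_{out}=0$ by (5), and (8) gives $r=O(\tau^{-1})$ and $v=O(\tau^{-2})$. This would keep $a$ bounded, a contradiction. For $\beta=0$ with $G(0)=0$, the limit of $G$ is positive, so $m_{out}>0$.

In all cases (7) follows from (5). Finally, scale to $R=1$. The data form two compact families, one with $\beta\ge0$ and one with $\beta\le0$, and all their orbits escape. By (8), escape with $v_{out}>0$ is an open condition, with locally uniform bounds and continuous limits. Compactness gives the uniform estimates. ∎

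## 5. From the reduced system to the chain

### 5.1 The envelope

We use modulation theory as in [6,10], keeping the impurity mode as an additional coordinate. Starred variables denote the solution of (4), and $\langle f,g\rangle=\int f\bar g$.

**Proposition 2.** *For small $c$ and $R$, and $0\le\tau\le cR^{-1}\log(1/R)$, the solution of (2) with datum $\psi_0$ has the form $\psi=e^{i\gamma}(S+z\varphi+w)$, where*

$$\|w\|_{H^1}\le R^{11/10},\qquad \eta=1-\tfrac m2+O(R^{3/2}),$$

$$R^{-1/2}|z-z_*|+R^{-1}|v-v_*|+|a-a_*|\le R^{1/5}.$$

*Proof.* Let $T_1=iS$, $T_2=S_x$, $T_3=\partial_\eta S$ and $T_4=i(x-a)S$. Impose

$$\mathrm{Re}\langle iw,T_j\rangle=0\quad(1\le j\le4),\qquad\langle w,\varphi\rangle=0.\tag{13}$$

We argue by continuity, assuming $\|w\|_{H^1}\le R$ and $|\eta-1|+|v|+m+\zeta^{2/3}\le K_1R$. Here $K_1$ is twice the constant of Proposition 1.

Under these assumptions $a$ is of order $\log(1/R)$, and the overlaps of the $T_j$ with $\varphi$ and $\delta$ are $O(R^{3/2}\log^2R)$. The matrix $\mathrm{Re}\langle iT_j,T_k\rangle$ is uniformly invertible, so the implicit function theorem provides the decomposition. Since $\psi_0=S_0+z_0\varphi+O_{H^1}(R^{3/2})$, the initial parameter corrections and $w(0)$ are $O(R^{3/2})$.

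Conservation of $N=2\eta+m+\|w\|_2^2+2\mathrm{Re}\langle S,z\varphi\rangle$ gives the formula for $\eta$.

*Parameter equations.* With $F=S+z\varphi+w$, equation (2) becomes

$$iw_\tau=(H_q+\dot\gamma)w-i\sum_{j=1}^4b_jT_j-b_5\varphi-qS(0)\delta-\big(|F|^2F-|S|^2S\big),$$

where

$$b=\big(\dot\gamma-\tfrac12(\eta^2+v^2),\ v-\dot a,\ \dot\eta,\ \dot v\big),\qquad b_5=i\dot z-(\dot\gamma-\tfrac12q^2)z.$$

Pair this equation with $T_j$ and use the derivative of (13). The leading terms linear in $w$ combine into $\mathrm{Re}\langle w,\mathcal LT_j\rangle$, with

$$\mathcal Lw=H_0w+\tfrac12(\eta^2+v^2)w+ivw_x-2|S|^2w-S^2\bar w.$$

They vanish by (13), because $\mathcal LT_1=\mathcal LT_2=0$, $\mathcal LT_3=i\eta T_1$ and $\mathcal LT_4=i(vT_1-T_2)$.

The remaining terms are as follows.

- The term $(2|S|^2z+S^2\bar z)\varphi$ contributes $O(R^2)$.
- Terms at least quadratic in $z\varphi+w$ contribute $O(\|w\|_{H^1}^2+R^{9/4})$.
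- The terms containing $\delta$ contribute $O(R^{9/4})$.
- The other terms contribute $O(R|b|+R^{5/4}|b_5|)$.

Pairing with $\varphi$ gives

$$b_5=-qS(0)\varphi(0)-\tfrac q2mz+O(R^2+R^{5/4}|b|).$$

Hence $b=O(R^2)$ and $b_5=-\zeta-\frac12mz+O(R^2)$. The equation for $j=2$ reads

$$\eta\dot v=\mathrm{Re}\Big(\bar z\int\varphi'|S|^2S\Big)+O(\|w\|_{H^1}^2+R^{9/4}).$$

Now $\int e^{-y}\mathrm{sech}^3y\,dy=2$ and $\dot\gamma-\frac12q^2=\beta-\frac m2+O(R^{3/2})$. We conclude that

$$\begin{aligned}\dot z&=-i(\beta-m)z+i\zeta+O(R^2),\qquad \dot a=v+O(R^2),\\ \dot v&=-\zeta\,\mathrm{Re}\,z+O(\|w\|_{H^1}^2+R^{9/4}).\end{aligned}\tag{14}$$

*The remainder.* The functional

$$\Lambda=\tfrac12\int\big(|\psi_x|^2+|\psi|^2-|\psi|^4\big)-q|\psi(0)|^2$$

is conserved. Up to $O(R^{9/4})$, it is the sum of the following contributions.

- The soliton gives $\frac23+v^2-(\eta-1)^2$.
- The mode gives $\beta m-\frac14m^2$.
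- Their interaction gives $-2\zeta\,\mathrm{Re}\,z$.
- The remainder gives
$$\mathcal B(w)=\tfrac12\|w\|_{H^1}^2-q|w(0)|^2-\int\big(2|S|^2|w|^2+\mathrm{Re}\,\bar S^2w^2\big).$$

The terms linear in $w$ are included in the error. Indeed, the gradient of $\Lambda$ at $S+z\varphi$ is a real combination of $S$, $iS_x$ and $z\varphi$, up to $O_{H^{-1}}(R^{3/2})$, and (13) removes that combination. Thus, with $h(\tau)$ given by (5),

$$\Lambda=\tfrac23+h(\tau)+\mathcal B(w)+O(R^{9/4}).$$

For $\eta=1$, $v=0$ and without the point term, $\mathcal B$ is $H^1$-coercive under the first four conditions in (13) [10,6]. Without the soliton terms it is coercive on $\varphi^\perp$, where $H_q\ge0$.

Split $w$ by a partition $\theta_1^2+\theta_2^2=1$ that varies on $[a/3,2a/3]$. The splitting error is $O(a^{-2})\|w\|_2^2$, and each piece satisfies its orthogonality conditions up to $o(1)\|w\|_2$. So $\mathcal B$ is uniformly coercive, and

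$$\|w\|_{H^1}^2\le K\big(|h(\tau)-h(0)|+R^{9/4}\big).$$

By (14), $|\dot h|\le KR(\|w\|_{H^1}^2+R^{9/4})$. Gronwall's inequality gives $\|w\|_{H^1}^2\le KR^{9/4}e^{KR\tau}$.

After scaling to $R=1$, (14) is therefore (4) with an error $O(R^{1/4}e^{KR\tau})$, in a bounded region of $(z,\zeta,v)$. A second application of Gronwall's inequality, with $c$ small, proves the stated bounds and closes the continuity argument. ∎

### 5.2 The chain

Envelope approximations for homogeneous chains were justified in [11]. We include the impurity, and treat the quadratic force by a modified energy in the spirit of [12]. Constants in this subsection may depend on $C$, $\psi$ and $\tau_*$.

**Proposition 3.** *For fixed $q$, $\psi_0$ and $\tau_*$, the solution of (1), (6) satisfies*

$$\big\|u_n+i\dot u_n-\sqrt2\,\varepsilon e^{-it}\psi(x_n,\varepsilon^2t)\big\|_{\ell^2}=O(\varepsilon^{3/2}),\qquad0\le\varepsilon^2t\le\tau_*.$$

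*Proof.* Near $x=0$, the datum $\psi_0$ coincides with an exact standing wave or with zero. So $\psi_0$ and $\psi_\tau(0)$ lie in the domain of $H_q$ acting on $H^1$. Differentiating Duhamel's formula twice gives $\psi\in C^2([0,\tau_*];H^1)$. By (2), $\psi$ is $H^3$ on each half-line, $\psi_{xx}(0+)=\psi_{xx}(0-)$, and $\psi_x$ jumps by $-2q\psi(0)$.

Write the chain as $\ddot u+Lu+\omega_n^2W'(u)=0$, where $L=\omega_n^2-C\Delta$ and

$$W'(u)=-\tfrac32u^2+\tfrac76u^3+O(u^4).$$

Since $C<3/4$, the operators $L$, $L-4$ and $L-9$ have uniformly bounded inverses for small $\varepsilon$. Put $B_n=\psi(x_n,\tau)/\sqrt2$ and

$$U=\varepsilon^2U_0+2\,\mathrm{Re}\big(\varepsilon Be^{-it}+\varepsilon^2U_2e^{-2it}+\varepsilon^3U_3e^{-3it}\big),$$

$$LU_0=3\omega_n^2|B|^2,\quad(L-4)U_2=\tfrac32\omega_n^2B^2,\quad(L-9)U_3=\omega_n^2\big(3BU_2-\tfrac76B^3\big).$$

Then $U_0=3|B|^2$ and $U_2=-\frac12B^2$, up to $O_{\ell^2}(\varepsilon^{1/2})$. The cubic term in the first harmonic is therefore $-4\varepsilon^3|B|^2B$, up to $O_{\ell^2}(\varepsilon^{7/2})$.

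For $n\ne0$, we have $C\Delta B=\varepsilon^2B_{xx}+O_{\ell^2}(\varepsilon^{5/2})$. At $n=0$ there is the additional term $-2q\varepsilon\sqrt C\,B_0$, which cancels against $\alpha B_0$ up to $O(\varepsilon^3)$. So (2) removes the first harmonic to the same order.

All remaining terms carry a factor $\varepsilon^4$ and a sequence of norm $O(\varepsilon^{-1/2})$. The residual of $U$ is thus $O_{\ell^2}(\varepsilon^{7/2})$.

Let $\xi=u-U$ and $Y^2=\|\xi\|^2+\|\dot\xi\|^2$. Initially $Y=O(\varepsilon^{3/2})$. Let $b=2\varepsilon\,\mathrm{Re}(Be^{-it})$. While $Y\le\varepsilon$, the energy

$$\mathcal E=\tfrac12\|\dot\xi\|^2+\tfrac12\langle\xi,L\xi\rangle+\sum_n\omega_n^2\big[W(U+\xi)-W(U)-W'(U)\xi\big]$$

satisfies

$$\dot{\mathcal E}=-\tfrac32\langle\dot b\,\xi,\xi\rangle+O(\varepsilon^2Y^2+\varepsilon^{7/2}Y).$$

To remove the first term, set $M=(4L-1)^{-1}$ and

$$\Gamma=\langle b\xi,(2L-1)M\xi\rangle+2\langle b\dot\xi,M\dot\xi\rangle-2\langle\dot b\,\xi,M\dot\xi\rangle.$$

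Since $\psi$ is Lipschitz, the commutators of $b$ and $\dot b$ with $L$ and $M$ are $O(\varepsilon^2)$. Also $\ddot b=-b+O_{\ell^\infty}(\varepsilon^3)$ and $\ddot\xi=-L\xi+O(\varepsilon Y+\varepsilon^{7/2})$. Differentiating, we find

$$\dot\Gamma=\langle\dot b\,\xi,\xi\rangle+O(\varepsilon^2Y^2+\varepsilon^{7/2}Y).$$

The sum $\mathcal E+\frac32\Gamma$ is comparable to $Y^2$. Gronwall's inequality gives $Y=O(\varepsilon^{3/2})$ for $\varepsilon^2t\le\tau_*$. ∎

### 5.3 Proof of the Theorem

Fix $R$ small and apply Proposition 3 with $\tau_*=cR^{-1}\log(1/R)$. Together with Proposition 2, this gives the $\ell^2$ estimate.

As $\varepsilon\to0$, the ratio $E_{imp}/E$ converges uniformly in $\tau$ to

$$N^{-1}\int_{|x|\le\frac12\log(1/R)}|\psi|^2\,dx=\tfrac12m+O(R^{3/2}).$$

The equality holds because $w$, the part of $S$ inside this interval, and the part of $z\varphi$ outside it are all $O(R)$ in $L^2$.

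Propositions 1 and 2 now give the first two assertions. For $\beta\ge0$ we have $m_{out}>2.21\beta$ and $m_{out}\ge R/K$. These bounds absorb the $o(R)$ errors in $E_{imp}/E$ and in $v$, and the third assertion follows from (7). ∎

## 6. Discussion

Relation (7) explains the excitation regime. In the limit of zero speed, a breather that gives up $0<m<2\beta$ cannot escape, and $2\beta$ is exactly the norm $N$ of the impurity breather. Conservation laws do not decide whether the deposit is smaller or larger than this value. Proposition 1 shows that it is always larger, already at the first bounce. The excited impurity therefore has more energy than the impurity breather, as observed in [2], and the breather is expelled.

The result has definite limits. It concerns small amplitudes and low speeds, so it does not cover the value $\omega_b=0.8$ used in [1,2]. The constant $R_0$ is not computed, and it depends on the launching parameter $\kappa$. The chain is followed through the collision and until the breather is far beyond its starting point, but not for infinite time. Values of $\alpha$ far from $\alpha_{res}$, including $\alpha>0$, are not treated.

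Within these limits, the necessary condition conjectured in [1] can be replaced near the resonance by a stronger, proved statement.

**Trapping gap.** *For speeds $v_{in}\le R_0/2$, a collision with $|\alpha/\alpha_{res}-1|\le R_0/2$ ends in reflection. Trapping therefore does not set in when the impurity breather appears. It is excluded until that breather carries a fixed positive fraction of the incident energy, however slowly the moving breather arrives.*
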